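\documentclass[11pt]{scrartcl}
\usepackage[a4paper,total={16cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\Win}{\textsc{Winner Determination}}
\newcommand{\Top}{\textsc{Top-$k$ Determination}}
\newcommand{\Pos}{\textsc{Position-$k$ Determination}}
\title{Tight Hardness Results for Sequential Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequential scoring rule ranks $m$ candidates by repeatedly removing one with the lowest score, or one with the highest score. STV, Coombs, and Baldwin are examples. Because of ties, a candidate may have several possible positions. Boehmer, Bredereck, and Peters showed that these can be found in time $2^m$, up to polynomial factors. We prove that for \emph{every} nontrivial monotone scoring system the problem is NP-hard, and that the base $2$ is optimal under the Strong Exponential Time Hypothesis. For Borda scores, we also determine how many voters are needed for hardness. Winner determination for Baldwin is easy for two voters and NP-complete for every fixed number $n\ge3$ of voters, where the previous bound was even $n\ge8$. Deciding whether Sequential-Borda-Winner can place a candidate among the top $k$ is W[1]-hard with respect to $k$ already for three voters.
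\end{abstract}

\section{Introduction}

Many voting rules work in rounds. Single Transferable Vote (STV) removes a candidate with the lowest Plurality score, recomputes the scores, and repeats. Coombs and Baldwin do the same with Veto and Borda scores. Any scoring system can be used in this way, and one can also remove winners in place of losers. The order of removal then aggregates the votes into a ranking.

Running such a rule once is easy. It is harder to tell what would have happened if ties had been broken differently. Deciding whether a candidate wins under some tie-breaking is NP-complete for STV \cite{CRX}, and for Coombs and Baldwin \cite{MNW}. Practical search algorithms are given in \cite{Wang}.

Boehmer, Bredereck, and Peters \cite{BBP} studied how this difficulty depends on the number $m$ of candidates and the number $n$ of voters. Their Theorem~6.1 gives an $\mathcal O(2^m\cdot nm^2)$ algorithm for all scoring systems. For STV, Coombs, and Baldwin, they exclude time $2^{o(m)}$ under the Exponential Time Hypothesis (ETH). Their Theorem~6.8 shows that Baldwin remains hard for every even $n\ge8$. They ask for lower bounds under the Strong ETH (SETH) and for dichotomies over scoring systems, and they leave the parameter $n+k$ open for Sequential-Borda-Winner. To our knowledge, these results have not been improved since.

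\subsection{Our Contributions}

\paragraph{Number of Candidates (Section~\ref{sec:m})}
We prove NP-hardness and a $(2-\varepsilon)^m$ lower bound under SETH for every scoring system whose vectors are non-increasing and non-constant. The vectors for different numbers of candidates may be unrelated, and the same profiles work for all systems. The main idea is that on a slightly perturbed, almost uniform profile, every scoring system orders the candidates as Borda does. The perturbation uses adjacent swaps in the spirit of McGarvey \cite{McG}, and the almost uniform profiles are related to min-wise independent permutations \cite{BCFM,Indyk}. Approximation destroys ties, so we confine all ties to small groups of candidates, where symmetry keeps them exact.

\paragraph{Number of Voters (Section~\ref{sec:n})}
For Borda scores, we show that hardness begins at exactly three voters, with a $2^{o(m)}$ lower bound under ETH for every fixed $n\ge3$. The same reduction settles the parameter $n+k$. The eight-voter result of \cite{BBP} builds on tools from \cite{Bach}. Three-voter hardness was recently proved for Kemeny's rule by Peters \cite{Peters}; see also Madarasi \cite{Mad}. Peters arranges gadgets along a line and lets each edge candidate interact with two gadgets and their midpoint. Our construction has a similar layout, but it must also control the score of each candidate in every round.

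\section{Preliminaries}

Let $[j]=\{1,\dots,j\}$. A \emph{profile} $P$ is a list of $n$ rankings (voters) of a set $C$ of $m$ candidates, and $P|_R$ is its restriction to $R\subseteq C$. A \emph{scoring system} $\vs$ specifies, for each $m\ge2$, real numbers $s_1\ge\dots\ge s_m$ with $s_1>s_m$. A voter gives $s_i$ points to the candidate in position $i$. (In \cite{BBP} the vectors are arbitrary. We impose the two usual conditions throughout.) Borda has $s_i=m-i$.

In each round of an \emph{execution} of \emph{Sequential-$\vs$-Loser}, a candidate of minimum score in $P|_R$ is eliminated, where $R$ is the set of remaining candidates. The output ranking is filled from the bottom, and the last candidate \emph{wins}. \emph{Sequential-$\vs$-Winner} eliminates a candidate of maximum score and fills the ranking from the top. \emph{Baldwin} is Sequential-Borda-Loser.

\Pos{} asks whether some execution puts a designated candidate in position $k$. \Top{} asks for a position at most $k$, and \Win{} asks for position $1$. An algorithm for the first problem solves the other two. All three are in NP if the scoring vectors are rational and computable in polynomial time.

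Let $\vs^*$ be given by $s^*_i=-s_{m+1-i}$. Sequential-$\vs$-Winner on $P$ has the same executions as Sequential-$\vs^*$-Loser on the reversed profile \cite{BBP}, and Borda$^*$ is Borda up to a shift. Hence we only work with Sequential-Loser rules. We treat \Top{} for Sequential-Winner rules as the question \emph{whether a designated candidate can be eliminated within $k$ rounds}.

For a skew-symmetric matrix $W$ on $C$, the \emph{$W$-score} of $c\in R$ is $\beta_R(c)=\sum_{x\in R}W(c,x)$. These scores sum to zero, and eliminating $x$ adds $W(x,c)$ to the score of $c$. A \emph{$W$-execution} repeatedly eliminates a candidate of minimum $W$-score. If $W$ lists the majority margins of $P$, then the $W$-executions are the executions of Baldwin. In particular, a candidate with non-negative margins against all remaining candidates can win under Baldwin.

ETH states that \textsc{3-SAT} with $N$ variables cannot be solved in time $2^{o(N)}$. SETH states that for every $\varepsilon>0$ there is an $\ell$ such that \textsc{$\ell$-SAT} cannot be solved in time $\mathcal O((2-\varepsilon)^N)$.

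\section{Complexity}

Table~\ref{tab} compares our results with earlier ones.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
& Known \cite{BBP} & This paper\\
\midrule
NP-hardness & Plurality, Veto, Borda & every $\vs$ (Thm.~\ref{thm:m})\\
Excluded running time & $2^{o(m)}$ for STV, Coombs, Baldwin & $(2-\varepsilon)^m$ for every $\vs$ (Thm.~\ref{thm:m})\\
Baldwin, fixed $n$ & NP-c.\ for even $n\ge8$ & NP-c.\ for $n\ge3$, else P (Thm.~\ref{thm:n})\\
Seq.-Borda-Winner, fixed $n$ & NP-c.\ for $n=8$ & NP-c.\ for $n\ge3$, else P (Thm.~\ref{thm:n})\\
Seq.-Borda-Winner, $n+k$ & open & W[1]-h.\ (Thm.~\ref{thm:n})\\
\bottomrule
\end{tabular}
\caption{Hardness results concern \Win{} for Sequential-Loser rules and \Top{} for Sequential-Winner rules. The second row assumes ETH on the left and SETH on the right.}\label{tab}
\end{table}

\subsection{Parameter Number of Candidates}\label{sec:m}

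\begin{theorem}\label{thm:m}
For every scoring system $\vs$, \Win{} for Sequential-$\vs$-Loser and \Top{} for Sequential-$\vs$-Winner are NP-hard. Under SETH, neither can be solved in time $(2-\varepsilon)^m\cdot\mathrm{poly}(n,m)$ for any $\varepsilon>0$.
\end{theorem}

We first show how an arbitrary scoring system can imitate Baldwin. Draw a ranking uniformly from a multiset $F$ of rankings of $C$, and let $R\subseteq C$ have size $r\ge2$. For distinct $a,b\in R$, let $p(a,i)$ be the probability that $a$ has position $i$ within $R$. Let $p(a,b,i)$ be the probability that, in addition, $b$ directly follows $a$ in the unrestricted ranking. We call $F$ \emph{$\eta$-uniform on $R$} if, for all such $a$ and $b$,
\[
\Bigl|p(a,i)-\frac1r\Bigr|\le\eta\quad(i\in[r]),\qquad
\Bigl|p(a,b,i)-\frac1{m(r-1)}\Bigr|\le\eta\quad(i\in[r-1]).
\]
The set of all $m!$ rankings is $0$-uniform. The following lemma, proved in Appendix~\ref{app:families}, provides small substitutes.

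\begin{lemma}\label{lem:family}
Fix $e\in\mathbb N$ and let $\eta=m^{-e}$.
\begin{enumerate}
\item[(i)] In time $2^{\mathcal O(\log^2m)}$, one can construct a multiset that is $\eta$-uniform on every $R$.
\item[(ii)] Let $C$ be partitioned into a set $X$ and an ordered set $D$ with $|D|\ge|X|^4$. In polynomial time, one can construct a multiset that is $\eta$-uniform on every superset of $D$ and on every final segment of $D$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sim}
Let $W\ne0$ be a skew-symmetric integer matrix whose positive entries sum to $\Omega$, and let $\eta\le1/(4\Omega m^3)$. From a multiset $F$ of rankings, one can construct a profile $P$ with $\Omega|F|$ voters such that the following holds for every $\vs$, every $R$, and all $c,c'\in R$.
\begin{enumerate}
\item[(a)] If $F$ is $\eta$-uniform on $R$ and $\beta_R(c)<\beta_R(c')$, then $c$ has a lower $\vs$-score than $c'$ in $P|_R$.
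\item[(b)] Let $\sigma$ be a permutation of $C$ with $\sigma(F)=F$, $\sigma(R)=R$, $\sigma(c)=c'$, and $W(c',\sigma(x))=W(c,x)$ for all $x\in R$. Then $c$ and $c'$ have the same $\vs$-score in $P|_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each pair $(a,b)$ with $W(a,b)>0$, take $W(a,b)$ copies of $F$. In these copies, swap $a$ and $b$ wherever $a$ directly follows $b$. Such a swap affects $P|_R$ only if $a,b\in R$.

Normalize the scoring vector of length $r=|R|$ so that $s_1=1$ and $s_r=0$. Put $\Delta(a,b)=\sum_{i<r}p(a,b,i)(s_i-s_{i+1})$. The score of $c$, divided by $|F|$, is
\[
\Omega\sum_{i}p(c,i)s_i+\sum_{x\in R:\,W(c,x)>0}W(c,x)\Delta(x,c)+\sum_{x\in R:\,W(c,x)<0}W(c,x)\Delta(c,x).
\]
This expression is invariant under the permutation in (b).

For (a), note that the differences $s_i-s_{i+1}$ are non-negative and sum to $1$. So the expression differs from
\[
\frac\Omega r\sum_is_i+\frac{\beta_R(c)}{m(r-1)}
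\]
by at most $\Omega(m+1)\eta<1/(2m^2)$. Since $W$-scores are integers, (a) follows.
\end{proof}

Next, we introduce a convenient way to specify executions. A \emph{program} consists of the following data.
\begin{itemize}
\item A set $X$ of candidates, partitioned into \emph{classes}, one of which is $\{y,d\}$.
\item Integers $f(c)$ for $c\in X$, and a skew-symmetric integer matrix $w$ on $X$ with $w(d,\cdot)=0$. The current \emph{value} of $c$ is $f(c)+\sum_xw(x,c)$, where $x$ ranges over the eliminated candidates.
\item A list of \emph{stages} $(K_1,n_1),\dots,(K_\tau,n_\tau)$, where $K_t\neq K_{t+1}$ are classes and $n_t\ge1$. The numbers $n_t$ belonging to a class sum to at most its size. The last stage is $(\{y,d\},1)$, and this class occurs in no other stage.
\item A group $G$ of permutations of $X$ that fix $y$ and $d$ and map each class to itself.
\end{itemize}
In stage $t$, a \emph{run} performs $n_t$ eliminations, each of a member of $K_t$ with minimum current value. The run \emph{accepts} if it eliminates $y$. It is \emph{symmetric} if, whenever $c$ and $c'$ are tied for elimination, we have $f(c)=f(c')$ and there is a $\sigma\in G$ that preserves the set of remaining candidates and satisfies $\sigma(c)=c'$ and $w(c',\sigma(x))=w(c,x)$ for all $x\in X$.

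The next lemma turns programs into profiles. Its proof is in Appendix~\ref{app:programs}.

\begin{lemma}\label{lem:program}
Given a program in which $|G|$ and all numbers are polynomially bounded in $|X|$, one can construct a profile and an integer $k$ such that the following holds for every Sequential-$\vs$-Loser rule. If the program has a symmetric accepting run, then $d$ can win and $y$ can be eliminated within $k$ rounds. If it has no accepting run, then neither is possible.

The construction can be carried out in polynomial time. Alternatively, it can be carried out in time $2^{\mathcal O(\log^2|X|)}$ with only $m=|X|+\tau$ candidates.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
We build programs from three instructions. Unspecified entries of $f$ and $w$ are zero, except as required by skew-symmetry. Let $g$ and $B$ be constants.

\paragraph{Guess.}
A \emph{cell} consists of a class of \emph{selectors} $p_1,\dots,p_B$ and a class of \emph{agents} $a_1,\dots,a_B$. Each agent carries a label. We set $w(p_i,a_i)=-A$, where $A$ exceeds twice the sum of the absolute values of all entries of $w$ that are not between a selector and its agent. A \emph{guess} consists of two stages, which eliminate one selector and then one agent.

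All remaining selectors have value $0$, so any $p_i$ can be chosen, and then $a_i$ must follow. We use the cells one after another, each for $B$ guesses. The symmetric group $G=S_B$ permutes the indices of the selectors and agents in all cells simultaneously. When selectors $p_i$ and $p_j$ are tied, every other cell is either intact or empty. Hence the transposition of $i$ and $j$ meets the requirements of a symmetric run.

\paragraph{Write.}
Suppose a cell has labels in $\{0,1\}^g$. Its $t$-th guess may be followed by a stage that eliminates a prescribed number $\nu$ of candidates from a new class $\{x_{t,1},\dots,x_{t,g}\}$. We omit the stage if $\nu=0$. Set $f(x_{t,j})=j$ and $w(x_{t',j},x_{t,j})=g$ for $t'<t$. For each agent $a$ of the cell whose label has a one in position $j$, set $w(a,x_{t,j})=-g$.

Suppose each earlier guess of the cell has been recorded, meaning that $x_{t',j}$ was eliminated exactly if the $t'$-th label has a one in position $j$. Then $x_{t,j}$ has value $j-g$ if the $t$-th label has a one in position $j$, and value $j$ otherwise. So if $\nu$ is the number of ones in this label, the stage records it without ties.

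\paragraph{Test.}
Let $\lambda$ be an integer affine function of the indicators ``$x$ has been eliminated'', for candidates $x$ from classes introduced earlier. A \emph{test} of $\lambda\ge0$ eliminates one member of a new class $\{u,u'\}$, where $u$ has value $-2\lambda-1$ and $u'$ has value $0$. There is no tie, and $u$ is eliminated exactly if $\lambda\ge0$. Every program ends with a test, using $(u,u')=(y,d)$, that all previous tests have succeeded.

Skew-symmetry lets writes and tests change the values of the candidates they read. Among those candidates, only agents take part in later stages, and the choice of $A$ makes these changes irrelevant.

\paragraph{NP-hardness.}
We reduce from \textsc{3-SAT}, with $B=g=2$. Each variable gets a cell with labels $10$ and $01$, whose first guess is followed by a write with $\nu=1$. The variable is true if $x_{1,1}$ is eliminated. For each clause, we then test that it has at least one true literal. An accepting run yields a satisfying assignment, and a satisfying assignment yields a symmetric accepting run. The polynomial-time version of Lemma~\ref{lem:program} completes the reduction.

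\paragraph{SETH lower bound.}
Fix $\ell\ge3$ and $\gamma>0$. By the sparsification lemma \cite{IPZ}, an $\ell$-CNF formula with $N$ variables can be written, in time $2^{\gamma N}\mathrm{poly}(N)$, as a disjunction of at most $2^{\gamma N}$ such formulas with at most $cN$ clauses each, where $c=c(\ell,\gamma)$. Consider one of them. Add unused variables and repeat clauses until both counts are multiples of $gB$.

As is common in SETH reductions (see, e.g., \cite{CNF}), we split the variables into \emph{groups} of size $g$ and the clauses into \emph{bundles} of size $g$. Given an assignment, the \emph{code} of a bundle is the number whose $j$-th digit in base $\ell+1$ counts the true literals in its $j$-th clause. The code is an affine function of the assignment. Call a $g$-digit number \emph{good} if it has no zero digit.

Every $B$ consecutive groups share a cell, and so do every $B$ consecutive bundles. We enumerate all ways of choosing
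\begin{itemize}
\item a number $\nu\in\{0,\dots,g\}$ for each group,
\item a multiset of $B$ labels from $\{0,1\}^g$ for each cell of groups, and
\item a multiset of $B$ good numbers as labels for each cell of bundles.
\end{itemize}
Each choice gives one program. The program first performs a guess and a write for each group. A variable is true if the corresponding $x_{t,j}$ is eliminated. Then it handles the bundles. For the $t$-th bundle of a cell, it performs a guess and two tests. These check that the labels of the eliminated agents of this cell have the same sum as the codes of its first $t$ bundles.

In an accepting run, each code equals a label and is therefore good, so the assignment satisfies the formula. Conversely, a satisfying assignment determines a choice for which there is a symmetric accepting run.

A group contributes $g+2$ candidates and at most three stages. A bundle contributes six candidates and four stages. So the second version of Lemma~\ref{lem:program} gives
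\[
m\le N+10(1+c)N/g+\mathcal O(1),\qquad n=2^{\mathcal O(\log^2N)}.
\]
Up to a constant factor, the number of programs is at most
\[
(g+1)^{N/g}\cdot(B+1)^{(\ell+1)^g(1+c)N/(gB)}.
\]
Choosing first $g$ and then $B$ large enough, we get $m\le(1+\gamma)N+\mathcal O(1)$ and $\mathcal O(2^{\gamma N})$ programs.

An algorithm with running time $(2-\varepsilon)^m\mathrm{poly}(n,m)$, where $0<\varepsilon<1$, would thus solve \textsc{$\ell$-SAT} in time $2^{2\gamma N+o(N)}(2-\varepsilon)^{(1+\gamma)N}$. For a small $\gamma$ depending only on $\varepsilon$, this is $\mathcal O((2-\varepsilon/2)^N)$ for every $\ell$, contradicting SETH.
\end{proof}

\subsection{Parameter Number of Voters}\label{sec:n}

For Plurality and Veto, our problems are solvable in polynomial time when $n$ is fixed \cite{BBP}. For Borda, we find the exact boundary.

\begin{theorem}\label{thm:n}
Fix the number $n$ of voters.
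\begin{enumerate}
\item[(a)] If $n\le2$, then \Pos{} for Baldwin and for Sequential-Borda-Winner is solvable in polynomial time.
\item[(b)] If $n\ge3$, then \Win{} for Baldwin and \Top{} for Sequential-Borda-Winner are NP-complete. Under ETH, neither can be solved in time $2^{o(m)}$. The latter problem is W[1]-hard with respect to $k$.
\end{enumerate}
\end{theorem}

We use an intermediate problem. After $t$ rounds of Baldwin, define the \emph{level} of a remaining candidate as its Borda score plus $(n-1)t$. Baldwin eliminates a candidate of minimum level, and eliminating $x$ \emph{raises} the level of $c$ by
\[
(\text{number of voters who rank $x$ above $c$})-1.
\]
The problem \textsc{Threshold} is given a profile and integers $k<m$ and $\theta$. It asks whether some execution reaches, after at most $k$ rounds, a state in which all levels are at least $\theta$.

A \emph{bipartite CSP} has two sets of variables, all with domain $[D]$. Each constraint is a non-empty binary relation between a variable of the first set and a variable of the second set. The next two lemmas are proved in Appendix~\ref{app:n}.

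\begin{lemma}\label{lem:core}
Let $n\in\{3,4\}$. A bipartite CSP with $q$ constraints, in which each variable occurs in at most $\Delta$ constraints, reduces in time $\mathrm{poly}(q,D)$ to \textsc{Threshold} with $n$ voters, $k=\mathcal O(\Delta q)$, and $m+|\theta|\le q\cdot\mathrm{poly}(\Delta,D)$.
\end{lemma}

\begin{lemma}\label{lem:wrap}
Let $n\in\{3,4\}$. From an instance of \textsc{Threshold} with $n$ voters and $N$ candidates, one can construct, in time polynomial in $N+|\theta|$, an $n$-voter profile with $\mathcal O(N+|\theta|)$ candidates, including $d$ and $y$, such that the following are equivalent: the instance is a yes-instance; $d$ can win under Baldwin; $y$ can be eliminated within $k+1$ rounds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
(a) The case $n=1$ is trivial, so let $n=2$. Say that $c$ \emph{dominates} $x$ if both voters rank $c$ above $x$, and let $U(c)$ be the number of candidates dominating $c$. A candidate is never eliminated while it dominates a remaining candidate. So all dominators of a remaining candidate $c$ remain. For the majority margins, this gives $\beta_R(c)\ge-2U(c)$, with equality exactly if $c$ dominates no remaining candidate. Equality holds for every $c\in R$ that maximizes $U$. Hence the executions are precisely the orders of non-increasing $U$, and the possible positions can be read off.

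(b) Adding two opposite rankings changes no margin, so it suffices to treat $n\in\{3,4\}$. \textsc{3-Coloring} on $N$-vertex graphs of maximum degree four is NP-hard, and under ETH it cannot be solved in time $2^{o(N)}$ \cite[Lemma~1]{Cygan}. Give each vertex one variable in each of the two sets, join these by an equality constraint, and add an inequality constraint for each edge. This is a bipartite CSP with $q=\mathcal O(N)$, $\Delta\le5$, and $D=3$. Lemmas~\ref{lem:core} and~\ref{lem:wrap} give equivalent instances with $m=\mathcal O(N)$.

Similarly, the W[1]-hard problem \textsc{Multicolored Clique} with $\ell$ colors \cite{FHRV} is a bipartite CSP with two variables per color and $\ell^2$ equality or adjacency constraints. The two lemmas give $k=\mathcal O(\ell^3)$.
\end{proof}

\section{Future Directions}

Theorem~6.1 of \cite{BBP} also gives an $\mathcal O(m^k\cdot nm^2)$ algorithm for Sequential-Winner rules. We have not shown that this second bound is optimal for every scoring system. Our SETH instances have quasi-polynomially many voters, and it is open whether the base $2$ can be improved when $n$ is fixed. Finally, it would be interesting to characterize the scoring systems that are hard for a constant number of voters.

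\appendix

\section{Additional Material for Section~\ref{sec:m}}

\subsection{Almost Uniform Families}\label{app:families}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
We may assume that $m$ is large, since otherwise we can use all rankings. Let $L$ be the least power of two with $L\ge5m^{e+1}$. We give each candidate a \emph{key} in $[L]$ and rank by decreasing key, breaking ties by a fixed order.

Let $a,b\in R$ and $i\in[m]$, and let $u\ge v$ be keys, with $u=v$ exactly if $a=b$. The corresponding \emph{basic event} is that $a$ has key $u$, $b$ has key $v$, no other candidate has a key in $[v,u]$, and exactly $i-1$ members of $R$ have a key above $u$.

Suppose a multiset of key vectors gives each basic event for $R$ a probability within $L^{-4}$ of its probability under independent uniform keys. Summing over the events with $a=b$ shows that a given candidate shares its key with probability at most $m/L+m/L^3$. Take an event from the definition of uniformity and intersect it with the event that its one or two candidates have unique keys. The result is a disjoint union of at most $L^2$ basic events. Independent keys with random tie-breaking give a uniformly random ranking. So the total error is at most $4m/L+2m/L^3+L^{-2}\le\eta$. It therefore suffices to approximate the basic events within $L^{-4}$.

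\paragraph{Part (i).}
Nisan's generator \cite{Nisan} is computable in polynomial time and fools, with error $\delta$, all read-once branching programs of length $T$ and width $S$ that read their input in order. Its seed length is $\mathcal O(\log T\cdot\log(TS/\delta))$. Each basic event is computed by such a program of length $m\log_2 L$ and width $\mathcal O(mL)$. We take the outputs for all seeds.

\paragraph{Part (ii).}
We choose the keys on $X$ and on $D$ independently of each other. On $X$, we use the values of a random polynomial of degree at most $j+1$ over the field with $L$ elements, for a constant $j$ to be fixed below. These keys are $(j+2)$-wise independent.

We first show that this changes the probability of a basic event by at most $L^{-4}/2$ if the keys on $D$ are fully independent. The argument is a truncated inclusion--exclusion, as in \cite{Indyk}. Condition on the keys of $a$ and $b$. For every other candidate $x$ and every angle $\phi$, define
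\[
f_x=\begin{cases}0&\text{if the key of $x$ is in $[v,u]$,}\\ \exp(\mathrm i\phi)&\text{if $x\in R$ and its key is above $u$,}\\ 1&\text{otherwise.}\end{cases}
\]
The conditional probability of the event is a Fourier coefficient of $\phi\mapsto\mathbb E\prod_xf_x$. So it suffices to bound the change in this expectation for each $\phi$.

The number $|\mathbb Ef_x|$ depends only on whether $x\in R$, and it is at least as large for $x\notin R$ as for $x\in R$. Since $R\supseteq D$ or $R\subseteq D$, there is a $\lambda\in[0,1]$ with $|\mathbb Ef_x|\ge1-\lambda$ on $X$ and $|\mathbb Ef_x|\le1-\lambda$ on $D$. For $x\in X$, multiply $f_x$ by a constant of modulus $1$ so that its mean is non-negative, and write the result as $1-y_x$. Then $\mathbb E|y_x|^2\le2\lambda$.

Apply the identity $\prod_x(1-y_x)=1-\sum_xy_x\prod_{x'>x}(1-y_{x'})$ repeatedly, to depth $j$. As $|1-y_x|\le1$, we obtain
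\[
\Bigl|\prod_{x}(1-y_x)-\sum_{|S|<j}(-1)^{|S|}\prod_{x\in S}y_x\Bigr|\le\sum_{|S|=j}\prod_{x\in S}|y_x|,
\]
where all indices range over $X\setminus\{a,b\}$. The expectations of both sums are determined by $j$-wise independence, and the right side has expectation at most $(|X|\sqrt{2\lambda})^j$. Including the factors from $D$, the change is at most
\[
2\,(2|X|^2\lambda)^{j/2}\exp\bigl(-\lambda(|D|-2)\bigr)\le2\Bigl(\frac{j|X|^2}{|D|-2}\Bigr)^{j/2}=\mathcal O(m^{-j/4}).
\]
This is at most $L^{-4}/2$ for a suitable constant $j$.

It remains to choose the keys on $D$. Once the keys on $X$ are fixed, a basic event becomes an event on $D$. Since $R\cap D$ is a final segment of $D$, only a polynomial number $J$ of such events arise. Their probabilities under independent keys, given any partial key vector, are computable in polynomial time. We approximate them by a standard greedy argument (cf.\ \cite{Siva}).

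For a key vector $z$, let $\xi(z)\in[-1,1]^J$ list the indicators of these events minus their probabilities. Given the sum $\Sigma$ of the vectors $\xi$ chosen so far, the method of conditional expectations finds a $z$ with $\langle\Sigma,\xi(z)\rangle\le0$. After $S$ steps, we have $\|\Sigma\|_2^2\le JS$, so every event has error at most $\sqrt{J/S}$. We take $S=4JL^8$.
\end{proof}

\subsection{From Programs to Profiles}\label{app:programs}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
We add \emph{clocks} $\kappa_1,\dots,\kappa_{\tau-1}$ and \emph{dummies} $z_1,\dots,z_M$. Let $X'$ consist of the clocks and $X\setminus\{d\}$. We take $M=|X'|^4$ for the polynomial-time version and $M=1$ for the other version.

\paragraph{Enforcing the stages.}
Let $V$ be an integer exceeding $|f(c)|+\sum_x|w(x,c)|$ for all $c\in X$, and let $H=2V$. Extend $w$ to a skew-symmetric matrix $W$ by
\[
W(\kappa_t,c)=H\ \ (c\in K_t),\qquad W(\kappa_t,c)=-H\ \ (c\in K_{t+1}),\qquad W(\kappa_t,\kappa_{t+1})=-|X|H,
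\]
with zeros elsewhere. For now, ignore the dummies and suppose that we can prescribe the initial scores. We prescribe $f(c)$ for $c\in K_1$ and $f(c)+H$ for all other $c\in X$. For $\kappa_t$, we prescribe the number that gives it score $(n_t-\frac12)H$ once the first $t-1$ stages have been performed and their clocks eliminated. This number does not depend on the run, because $W(\kappa_t,\cdot)$ is constant on classes.

By induction, every $W$-execution follows a run and eliminates $\kappa_t$ right after stage $t$. Indeed, during stage $t$ the scores are as follows.
\begin{itemize}
\item The score of a member of $K_t$ equals its value, which lies strictly between $-V$ and $V$.
\item The score of any other member of $X$ equals its value plus $H$, which exceeds $V$.
\item The clock $\kappa_t$ loses $H$ with each elimination from $K_t$. So it has score at least $V$ until $n_t$ members are gone, and then it has score $-V$.
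\item A later clock has score at least $V$. It will have score at least $V$ when its stage begins. Before then, it loses $|X|H$ through its predecessor and gains at most $|X|H$ through members of $X$.
\end{itemize}
Thus $y$ or $d$ is eliminated in round $k=\tau-1+\sum_tn_t$, and neither is eliminated earlier.

\paragraph{Realizing the initial scores.}
Set $W(z_i,z_j)=1$ for $i>j$ and $W(d,z_i)=1$ for all $i$. Set $W(z_i,c)=M+1$ for $i\ge2$ and $c\in X'$. Now choose $W(d,y)$, and then $W(z_1,c)$ for all $c\in X'$, so that every non-dummy starts with its prescribed score minus a common number $\Gamma$. A polynomially large $\Gamma$ ensures that $W(z_1,c)\ge M+1$ for all $c\in X'$.

As long as a member of $X'$ remains, every dummy has a positive score and cannot be eliminated. So the new entries do not disturb the analysis of the first $k$ rounds. If $y$ is eliminated in round $k$, then $d$ has a positive score as long as a dummy remains. In that case the rest of $X'$ is eliminated, then $z_1,\dots,z_M$ in this order, and $d$ wins.

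\paragraph{The profile.}
Let $D=(z_1,\dots,z_M,d)$. While $d$ remains, the set of remaining candidates in a $W$-execution is a superset or a final segment of $D$. Apply the appropriate part of Lemma~\ref{lem:family} to the partition into $X'$ and $D$, with $\eta\le1/(4\Omega m^3)$. Let $G$ fix the clocks and dummies, and let $F$ be the multiset union of the images of the resulting family under $G$. Then $F$ is $G$-invariant and still $\eta$-uniform on all these sets. We take the profile from Lemma~\ref{lem:sim}.

By Lemma~\ref{lem:sim}(a), every execution of Sequential-$\vs$-Loser is a $W$-execution as long as $d$ remains. If no run accepts, it therefore eliminates $d$ in round $k$, before $y$.

Now consider a symmetric accepting run, with a tie between $c$ and $c'$ witnessed by $\sigma$. These candidates lie in the same class and have the same initial value and the same row sum in $w$. Hence they have the same entries of $W$ against every clock and dummy, and Lemma~\ref{lem:sim}(b) applies. So in each of the first $k$ rounds, the candidates of minimum $\vs$-score are exactly those of minimum $W$-score. The rule can follow the run and eliminate $y$ in round $k$, after which $d$ wins.
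\end{proof}

\section{Additional Material for Section~\ref{sec:n}}\label{app:n}

A profile is \emph{balanced} if all candidates have the same Borda score. For $n=4$, two pairs of opposite rankings are balanced. For $n=3$ and candidates $0,\dots,2j$, we obtain a balanced profile by giving candidate $i$ the ranks $i$, $(i+j)\bmod(2j+1)$, and $3j$ minus the sum of these two. Here the \emph{rank} of a candidate is the number of candidates below it.

\subsection{Hardness of Threshold}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We may assume that every variable occurs in a constraint. Put $\delta=n-3$, $\omega=n-2$, $\Lambda=6\omega$, and $E=2D+1$. For $n=3$, ignore all references to a fourth voter or coordinate.

\paragraph{Gadgets and links.}
A \emph{gadget} is a set of \emph{options}, which are vectors in $\mathbb Z^3$ with sum zero. We use four layers of gadgets:
\begin{enumerate}
\item for each variable of the second set, the options $(-b^*,b^*,0)$ with $b^*\in[D]$;
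\item for each constraint, the options $(a'+b',-a',-b')$ with $(a',b')$ in its relation;
\item for each constraint, the options $(a,-a-b,b)$ with $(a,b)$ in its relation;
\item for each variable of the first set, the options $(0,-a^*,a^*)$ with $a^*\in[D]$.
\end{enumerate}
One option is to be chosen from each gadget. A \emph{link} requires that two specified entries of two chosen options have a non-negative sum. Each constraint has five links among its own gadgets and those of its variables. Writing $i{:}c$ for coordinate $c$ in layer $i$, they are as follows.
\[
\begin{array}{ccccc}
(1{:}1,\ 3{:}3)&(1{:}2,\ 2{:}3)&(3{:}1,\ 4{:}2)&(2{:}2,\ 4{:}3)&(2{:}1,\ 3{:}2)\\
b\ge b^*&b^*\ge b'&a\ge a^*&a^*\ge a'&a'+b'\ge a+b
\end{array}
\]
They hold together exactly if $a=a'=a^*$ and $b=b'=b^*$. So the CSP is satisfiable if and only if all links can be satisfied. In each link, both the layer and the coordinate increase from the first end to the second.

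Let $\Theta=\{\vartheta\in\mathbb Z+\frac12:|\vartheta|<E\}$. Entries $r$ and $r'$ of options satisfy $r+r'\ge0$ exactly if
\begin{equation}\label{eq:link}
r>\vartheta\ \text{ or }\ r'>-\vartheta\qquad\text{for all }\vartheta\in\Theta.
\end{equation}

\paragraph{Segments.}
We place the gadgets in distinct \emph{segments} $\tau\in[T]$, in order of layers. Each link gets a triple of segments $\tau_1<\tau_2<\tau_3$ with
\begin{equation}\label{eq:triple}
3\tau_1+\tau_3=4\tau_2.
\end{equation}
If the link uses coordinate $c$ of a gadget, then $\tau_c$ is the segment of that gadget. The remaining segment is its \emph{spare} segment. We require that it holds no gadget and belongs to no other link.

This can be achieved greedily with $T=\mathcal O(\Delta q)$. Place the gadgets of layer $i$ at multiples of $12$ in $[(i+1)Q,(i+2)Q)$. Then all spare segments are positive integers below $T=24Q$. When a gadget is placed, it has at most $3\Delta$ links to earlier gadgets. Their spare segments are distinct non-constant affine functions of its position. There are at most $9q$ gadgets and links in total, so collisions forbid only $\mathcal O(\Delta q)$ positions. Hence some $Q=\mathcal O(\Delta q)$ suffices.

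\paragraph{Candidates.}
Every segment has a \emph{marker} and a \emph{batch} of five candidates. A segment with a gadget also has a \emph{fallback} and one candidate for each option. These candidates are the \emph{members} of the segment. A member of segment $\tau$ has the triple $(\tau,\tau,\tau)$. For each link and each $\vartheta\in\Theta$, there is also a \emph{checker}, which has the triple of the link.

Each candidate has an \emph{offset} $\xi$ with coordinate sum zero:
\[
\begin{array}{llll}
\text{option:}&(r_1,r_2,r_3,0),&\text{fallback:}&E\cdot(3,-1,-2+\delta,-\delta),\\
\text{marker:}&E\cdot(2,2,-4-\delta,\delta),\quad&\text{batch:}&E\cdot(4,4,-8-2\delta,2\delta).
\end{array}
\]
A checker has $\vartheta$ and $-\vartheta$ in the two coordinates used by its link, $-3\delta E$ in the spare coordinate, and $3\delta E$ in the fourth.

Greedily give each candidate an index $\iota\in[I]$, where $I=\mathrm{poly}(\Delta,D)$, so that candidates whose triples share a segment have different indices. The only exception is that the members of a batch share one index.

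\paragraph{Voters.}
Let $\rho(\tau)$ be $6(\tau-1)$ plus the number of gadgets in segments before $\tau$. Let $M=100I$ and $L=100ME$. Define integer \emph{heights}
\begin{align*}
h_1&=3L\tau_1+\rho(\tau_1)+M\xi_1+10\iota+\zeta,\\
h_2&=-4L\tau_2-\rho(\tau_2)+M\xi_2-10(n-1)\iota,\\
h_v&=(L/\omega+6)\tau_3+M\xi_v+10\iota\qquad(3\le v\le n).
\end{align*}
Here $\zeta=\omega$ for batch members, $\zeta=\Lambda-13+\rho(\tau_1+1)-\rho(\tau_1)$ for checkers, and $\zeta=0$ otherwise. Note that $-1\le\zeta\le6$. In each batch, we further add to $h_v$ the member's rank in voter $v$ of a balanced five-candidate profile, minus $2$.

For each $v$, the heights $h_v$ are distinct. They order the candidates first by the relevant segment (decreasingly for $v=2$, increasingly otherwise), and then by $\xi_v$.

Put $k=\rho(T+1)$ and $\theta_0=\Lambda(T+1)$. Choose an integer $J=\mathcal O(LT)$ larger than $\theta_0+k$ and all $|h_v|$. Voter $v$ gives each candidate rank $J+h_v$, fills the unused ranks below $3J$ with new \emph{dummies}, and ranks the dummies of the other voters on top. Let $\theta=\theta_0+nJ$. The instance has the claimed size.

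From now on, we subtract $nJ$ from all levels. A non-dummy then starts at level $\sum_vh_v$. A dummy starts at level at least $3(n-1)J-nJ\ge3J$, so it stays above $\theta_0$ for $k$ rounds. We can thus ignore the dummies.

\paragraph{Key observations.}
The options, fallback, and marker of segment $\tau$ start at level $\Lambda\tau$, and its batch starts at $\Lambda\tau+\omega$. Within a segment, eliminating a row candidate raises a column candidate as follows.
\[
\begin{array}{l|cccc}
&\text{option}&\text{fallback}&\text{marker}&\text{batch}\\\hline
\text{option}&&\omega&0&0\\
\text{fallback}&0&&1&0\\
\text{marker}&\omega&\omega-1&&0\\
\text{batch}&\omega&\omega&\omega&
\end{array}
\]
By balancedness, a batch member is raised by a total of $2\omega$ by the other four. Members of a segment raise members of earlier segments by $\omega$, and members of later segments by $0$.

A checker raises members of segments after $\tau_3$ by $0$. A member of segment $\tau$ raises the checker by
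\begin{itemize}
\item $0$ if $\tau<\tau_1$ or $\tau_2<\tau<\tau_3$,
\item $1$ if $\tau_1<\tau<\tau_2$,
\item $\omega$ if $\tau>\tau_3$,
\item $1$ or $0$ if $\tau=\tau_c$, according to whether voter $c$ ranks the member above the checker.
\end{itemize}
In the last case, markers and batch members are above the checker exactly for $c\in\{1,2\}$, and fallbacks exactly for $c=1$. An option is above it exactly if the corresponding inequality in \eqref{eq:link} holds.

Every raise lies between $0$ and $\omega$, because no candidate is above another in all votes. For candidates with different triples, this follows from \eqref{eq:triple}. Candidates with the same triple either have the same height sum or are covered by the table.

A checker starts at level
\begin{equation}\label{eq:start}
\Lambda(\tau_3+1)-13-\bigl(\rho(\tau_2)-\rho(\tau_1+1)\bigr)\ \ge\ \Lambda(\tau_2+1).
\end{equation}
The inequality holds because $\tau_3-\tau_2=3(\tau_2-\tau_1)$, $\Lambda\ge6$, and $\rho$ grows by at most $7$ per segment. Suppose that each segment up to $\tau_3$ loses its marker and its batch, and that each gadget among them also loses one option or its fallback, called its \emph{choice}. Then the checker has level
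\begin{equation}\label{eq:end}
\Lambda(\tau_3+1)-1+\chi,
\end{equation}
where $\chi\in\{0,1,2\}$ counts the ends of its link whose choice is above the checker in the corresponding vote.

\paragraph{Forward direction.}
Take options that satisfy all links. For $\tau=1,\dots,T$, eliminate the chosen option of segment $\tau$ (if there is one), then its marker, and then its batch. We show by induction that this is possible, and that all levels are at least $\Lambda\tau$ when segment $\tau$ begins.

Call a candidate \emph{late for $\tau$} if it is a member of a later segment or a checker with $\tau_3\ge\tau$. By \eqref{eq:start} and the computation behind \eqref{eq:end}, all late candidates have level at least $\Lambda(\tau+1)-1>\Lambda\tau+3\omega$ when segment $\tau$ begins. The option and the marker have level $\Lambda\tau$, so they can be eliminated.

After $t$ further eliminations from the batch, every non-late candidate outside the batch has level at least $\Lambda\tau+(t+1)\omega$. Every remaining batch member has level at most $\Lambda\tau+\min(t+1,3)\,\omega$. So the whole batch can be eliminated, after which all non-late candidates have level at least $\Lambda(\tau+1)$. Checkers with $\tau_3=\tau$ also reach this level, by \eqref{eq:link} and \eqref{eq:end}. After $k$ rounds, all levels are at least $\theta_0$.

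\paragraph{Backward direction.}
Take an execution that reaches the threshold within $k$ rounds, and stop it as soon as it does. Let $t_\tau$ be the moment just before it first eliminates a candidate that is late for $\tau$, or the end if there is no such moment. These moments are non-decreasing in $\tau$.

\begin{claim}
By time $t_\tau$, segment $\tau$ has lost its batch. If it has no gadget, it has also lost its marker. If it has a gadget, it has also lost candidates of at least two of the three kinds option, fallback, and marker.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\tau$. At time $t_\tau$, every late candidate has level above $\Lambda\tau+3\omega$. This is clear for members of later segments, and it follows from \eqref{eq:start} for checkers with $\tau\le\tau_2$. Consider a checker with $\tau_2<\tau\le\tau_3$. By induction, it has been raised by at least $6$ in segment $\tau_1$, by at least $\rho(\tau_2)-\rho(\tau_1+1)$ between $\tau_1$ and $\tau_2$, and by at least $5$ in segment $\tau_2$. So its level is at least $\Lambda(\tau_3+1)-2>\Lambda\tau+3\omega$.

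Consequently, all remaining candidates have level above $\Lambda\tau+3\omega$ at time $t_\tau$. Until then, members of segment $\tau$ are raised only by each other, so the batch must be gone. When its first member was eliminated, all levels were at least $\Lambda\tau+\omega$. If there is no gadget, the marker must therefore have been eliminated before. If there is a gadget, one kind is not enough: options do not raise the marker, the fallback does not raise the options, and the marker raises the fallback only by $\omega-1$.
\end{proof}

The claim accounts for $\rho(T+1)=k$ eliminations, so there are no others. In particular, no checker is eliminated, and each gadget loses at most one option. Define its choice to be this option if there is one, and the fallback otherwise.

Fix a checker. Consider the moment just before a segment after $\tau_3$ first loses a member, or the end if there is no such moment. At this moment, all levels are at least $\Lambda(\tau_3+1)$. A fallback never raises a checker by more than the marker of its segment does, so \eqref{eq:end} is an upper bound on the level of the checker. Hence $\chi\ge1$.

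Thus \eqref{eq:link} holds for every link if we read a fallback as $(+\infty,-\infty,-\infty)$. The extreme values of $\vartheta$ show that if one end of a link is $-\infty$, then the other is $+\infty$. So the links $(1{:}2,\,2{:}3)$ and $(2{:}2,\,4{:}3)$ exclude fallbacks in layers $1$, $2$, and $4$. Then $(2{:}1,\,3{:}2)$ excludes them in layer $3$. All choices are therefore options, and they satisfy all links.
\end{proof}

\subsection{From Threshold to Winner Determination}

\begin{proof}[Proof of Lemma~\ref{lem:wrap}]
Let $K$ be the given set of $N$ candidates. We add a candidate $d$ and three blocks $Y$, $B$, and $Z$, each ranked internally by a balanced profile. Let $y$ be any member of $Y$. Inside $K$, the voters keep their given rankings. The profile consists of the first $n$ of the following votes:
\begin{align*}
&d\succ Z\succ Y\succ K\succ B,&&K\succ Z\succ B\succ d\succ Y,\\
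&B\succ Y\succ d\succ K\succ Z,&&Z\succ B\succ d\succ Y\succ K.
\end{align*}
Let $\theta'=2\theta-2(n-1)N+n$, and let $z$ be the least odd integer above $100(N+|\theta'|)$. The initial block sizes are $|Z|=z$ and
\[
\begin{array}{lll}
n=3:&|B|=2z+2(N-k)-1,\quad&|Y|=2|B|+2z+\theta',\\
n=4:&|B|=z+N-k-1,&|Y|=|B|+z+\theta'/2.
\end{array}
\]
For $n=3$, these sizes are odd, as required for balanced profiles.

We use the scores $\beta$ given by the majority margins. The score of a candidate is the sum of an \emph{inner} part, coming from its own block, and an \emph{outer} part. In an intact balanced block, all inner parts are zero. In any non-empty block, some inner part is at most zero. While $d$ remains, the outer parts are as follows, in terms of the current block sizes.
\[
\begin{array}{c|ll}
&n=3&n=4\\\hline
d&|K|+|Y|+|Z|-|B|\quad&2(|K|+|Y|-|B|)\\
B&1+|Y|-|K|-|Z|&2(1+|Y|-|Z|)\\
Z&|B|+|Y|-|K|-1&2(|B|+|Y|)\\
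Y&|K|-1-|B|-|Z|&2(|K|-1-|B|-|Z|)\\
K&|B|+|Z|-|Y|-1&-2(1+|Y|)
\end{array}
\]

Suppose that only members of $K$ have been eliminated. If $c\in K$ has level $\ell$ in the given instance, then its inner part is $2(\ell-\theta)+\theta'+(n-2)|K|$. Substituting the block sizes gives
\begin{equation}\label{eq:Y}
\beta(c)-\beta(y)=2(\ell-\theta).
\end{equation}
At such a time, $y$ has a negative score, while $d$ and the members of $B$ and $Z$ have positive scores. Moreover, as long as $B$ and $Z$ are intact and $d$ remains, every $b\in B$ satisfies
\begin{equation}\label{eq:B}
\beta(d)-\beta(b)=2\bigl(|K|-(N-k)\bigr),
\end{equation}
whatever the size of $Y$. Eliminations from $Z$ only decrease this difference.

\paragraph{Forward direction.}
Follow an execution of the given instance until all levels first reach $\theta$, which takes at most $k$ rounds. By \eqref{eq:Y}, this is valid in the new profile, and $y$ can be eliminated next.

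We continue by eliminating all of $Y$. Its minimum score never exceeds the score that $y$ had, which is about $-3z$ for $n=3$ and about $-4z$ for $n=4$. Here and below, ``about'' allows an error of $z/4$. Meanwhile, the scores in $K$ only increase. The scores of $d$, $B$, and $Z$ stay at least about $-z$ for $n=3$ and about $-2z$ for $n=4$. So some member of $Y$ always has minimum score.

Next we eliminate all of $B$. Its minimum score is at most about $-z$. By \eqref{eq:B}, it is also at most the score of $d$, which increases as $B$ shrinks. The scores in $K$ and $Z$ stay at least about $0$. So this is valid as well. Now $d$ has non-negative margins against all remaining candidates, and it can win.

\paragraph{Backward direction.}
In every execution, the first eliminated candidate outside $K$ belongs to $Y$. Suppose it is eliminated in round $t+1$. By \eqref{eq:Y}, the first $t$ rounds form an execution of the given instance after which all levels are at least $\theta$. So it suffices to show that $t\le k$.

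This is immediate if $y$ is eliminated within $k+1$ rounds. If $t>k$, then $|K|<N-k$ from round $t+1$ on. By \eqref{eq:B}, no member of $B$ can then be eliminated before $d$, so $d$ does not win.
\end{proof}

\end{document}
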